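\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath,tikz,url}
\usepackage[a4paper,hmargin=1.3in,vmargin=1.2in]{geometry}
\def\etal{et~al.}

\newcommand{\panel}[3]{%
\begin{tikzpicture}[scale=.9,every node/.style={font=\small}]
  \coordinate (a) at (-.7,0);   \coordinate (b) at (.7,0);
  \coordinate (p) at (-1.3,.9); \coordinate (q) at (1.3,.9);
  \coordinate (c) at (0,2);
  \filldraw[fill=gray!25] (p) to[bend left=50] (c) -- cycle;
  \filldraw[fill=gray!25] (q) to[bend right=50] (c) -- cycle;
  \draw (p)--(a)--(b)--(q);
  \draw[very thick] #1;
  \foreach \v in {a,b,p,q,c} \fill (\v) circle (1.6pt);
  \node[below] at (a) {$a$};  \node[below] at (b) {$b$};
  \node[left]  at (p) {$a'$}; \node[right] at (q) {$b'$};
  \node[above] at (c) {$c$};
  \node at (-1.4,2.15) {#2};  \node at (1.4,2.15) {#3};
\end{tikzpicture}}

\begin{document}
\mainmatter

\title{Connecting Bounded Degree Triangulations by Flips: A Short Proof}
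\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Connecting Bounded Degree Triangulations by Flips}
\institute{}
\maketitle

\begin{abstract}\noindent
  We consider the triangulations of $n$ points in convex position in which no
  vertex has degree above $k$. Aichholzer \etal\ proved that, for every $k>6$,
  any two of them are joined by $O(n^2)$ flips that respect the degree bound.
  We give a short, self-contained proof of this theorem, with the explicit
  bound $(n-1)(n-2)$. The proof is an induction over subpolygons. It uses only
  two operations: the inversion of a zigzag and a pair of flips in a pentagon.
\end{abstract}

\section{Introduction}\label{sec:introduction}

To \emph{flip} an edge of a triangulation is to exchange it for the other
diagonal of the convex quadrilateral formed by its two triangles. The
triangulations of a planar point set, with flips as adjacencies, form its
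\emph{flip graph}, which is always connected~\cite{Lawson}. For $n>12$ points in
convex position the diameter is exactly $2n-10$; the upper bound, and its
tightness for large $n$, are due to Sleator, Tarjan, and Thurston~\cite{STT},
and Pournin~\cite{Pournin} proved tightness in the whole range. Dorfer~\cite{Dorfer}
recently showed that computing distances in this graph is NP-hard.

One may also ask whether a special class of triangulations is connected by
flips that stay within the class. This has been studied for triangulations
that contain a perfect matching~\cite{Houle} and for triangulations without
monochromatic triangles~\cite{AMV}; see~\cite{BH} for a survey of flips. For
the class of triangulations of maximum degree at most $k$, the usual route
through a triangulation with a universal vertex is not available. Nevertheless,
Aichholzer, Hackl, Orden, Ramos, Rote, Schulz, and Speckmann~\cite{AHORRSS}
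showed that in convex position this class is connected, with diameter $O(n^2)$,
as soon as $k>6$.

Their proof, the only one we know of, has four stages. All strips of triangles
that end in an ear are turned into zigzags. A case analysis on a twice pruned
dual tree then locates a triangle between two zigzags whose vertices have degree
to spare. These zigzags are merged with linearly many flips, by a procedure that
maintains four zigzags at once and is restarted when one of them runs out. The
three stages are repeated, with an amortized analysis for the first, until a
single zigzag remains. In the fourth stage this zigzag is rotated into a fixed
position.

\smallskip\noindent
{\bf Results.}
In Section~\ref{sec:convex} we prove the same theorem, with the bound
$(n-1)(n-2)$, by working from the ears towards a fixed hull edge. Two changes
make the proof short. First, we \emph{postpone} each merge until the next
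triangle on the way to that edge is treated. By then the required spare degree
is always present, because $3+3<7$, and there is nothing to search for. Second,
we merge \emph{slowly}, allowing $pq$ flips for zigzags that span $p$ and $q$
hull edges. This is a simple recursion, and its costs still add up to $O(n^2)$.
The final zigzag arises in the right position, so no rotation is needed.

Several ingredients come from~\cite{AHORRSS}: zigzags and their inversion, the
plan of merging two zigzags across a triangle, the idea that spare degree is
found near the ears, and the two flips with which a merge begins. Our flip count
is the folklore ``pile splitting'' identity~\cite{Piles}. No result from the
literature is assumed. For completeness we also include a short proof of the
fact, likewise from~\cite{AHORRSS}, that the threshold for $k$ is sharp.

\section{Flipping within the degree bound}\label{sec:convex}

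Let $S$ be a set of $n\ge3$ points in convex position, labeled $1,\dots,n$ along
the convex hull. As in~\cite{AHORRSS}, $\mathcal{T}_k(S)$ is the set of
triangulations of $S$ of maximum degree at most $k$, hull edges included, and
$\mathcal{F}_k(S)$ is the subgraph of the flip graph induced by
$\mathcal{T}_k(S)$.

\smallskip\noindent
{\bfseries Definitions and notation.}
For $a<b$, let $[a,b]$ be the polygon with vertices $a,a+1,\dots,b$; it is a
single edge if $b=a+1$. We call $a$ and $b$ its \emph{ends} and the other
vertices its \emph{middle vertices}. A triangulation of $S$ that contains the
edge $ab$ restricts to a triangulation of $[a,b]$, and this restriction contains
every edge at a middle vertex.

The two \emph{zigzags} on $[a,b]$ are the triangulations obtained by adding one
of the following paths to the boundary of $[a,b]$:
\[
  Z(a,b):\ \ a,\,b,\,a+1,\,b-1,\,\dots
  \qquad\qquad
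  Z(b,a):\ \ b,\,a,\,b-1,\,a+1,\,\dots
\]
In $Z(x,y)$ the end $x$ has degree at most $2$, the end $y$ has degree at
most~$3$, and the middle vertices have degree at most $4$.

For $a<c<b$, the \emph{fork} $F(a,c,b)$ is the triangulation of $[a,b]$ that
consists of the triangle $acb$ and the zigzags $Z(a,c)$ and $Z(b,c)$. In a fork
\emph{both ends have degree at most $3$}, the vertex $c$ has degree at most $6$,
and all other vertices have degree at most $4$.

We begin with the negative result, which is not used later.

\begin{theorem}\label{thm:small}
  For $n\ge12$ and $k\in\{4,5,6\}$, the graph $\mathcal{F}_k(S)$ is not
  connected.
\end{theorem}
\begin{proof}
  For $k=4$, let $v_1,\dots,v_n$ be the path that defines $Z(1,n)$. Flipping a
  diagonal $v_iv_{i+1}$ creates the edge $v_{i-1}v_{i+2}$, which has an endpoint
  among the degree-$4$ vertices $v_3,\dots,v_{n-2}$. So $Z(1,n)$ is isolated and
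  cannot reach $Z(n,1)$.

  For $k\in\{5,6\}$, take the triangle with \emph{corners} $1,5,9$ and read
  $n+1$ as~$1$. Attach $Z(1,5)$, $Z(5,9)$, $Z(9,n+1)$ if $k=5$, and $F(1,3,5)$,
  $F(5,7,9)$, $F(9,11,n+1)$ if $k=6$. The result is in $\mathcal{T}_k(S)$, and
  each corner has degree $k$. Every diagonal at a corner lies in a triangle whose
  third vertex is another corner, so flipping it would create an edge at that
  corner. Hence a flip in $\mathcal{F}_k(S)$ can neither create nor remove an
  edge at a corner. These properties depend only on the edges at the corners, so
  they persist. The triangle $1,5,9$ therefore stays forever, and $Z(1,n)$ is
  never reached. \qed
\end{proof}

The rest of this section proves the main theorem.

\begin{theorem}\label{thm:main}
  For every $k>6$, the graph $\mathcal{F}_k(S)$ is connected and its diameter is
  at most $(n-1)(n-2)$.
\end{theorem}

\noindent{\bfseries Proof Outline.}
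We flip every triangulation to $Z(1,n)$. After recalling the inversion of a
zigzag in Subsection~\ref{subsec:invert}, we show in
Subsection~\ref{subsec:merge} that a fork can be turned into a zigzag if one of
its ends can accept one more edge. In Subsection~\ref{subsec:fork} we turn any
triangulated polygon $[a,b]$ into a fork without adding any edge at its ends.
This is done by induction: the common end of two adjacent forks has degree at
most~$6$, so it can accept the edge that is needed to turn them into zigzags.

\subsection{Inverting a zigzag}\label{subsec:invert}

Consider a sequence of flips inside a polygon with ends $x$ and $y$, in either
order. We say that it \emph{protects} $x$ if
\begin{itemize}
  \item it creates no edge at $x$ and at most one edge at $y$, and
  \item all middle vertices have degree at most $6$ throughout.
\end{itemize}

\begin{lemma}\label{lem:invert}
  The zigzag $Z(y,x)$ can be turned into $Z(x,y)$ by a sequence of at most
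  $|x-y|/2$ flips that protects $x$.
\end{lemma}
\begin{proof}
  By symmetry let $x<y$. Both zigzags contain the \emph{rungs} $\{x+i,y-i\}$,
  $0\le i<(y-x)/2$. These cut $[x,y]$ into at most $(y-x)/2$ quadrilaterals and
  possibly one triangle. The zigzags use opposite diagonals in each
  quadrilateral, so we flip these diagonals one by one. The only flip that
  involves an end replaces $\{x,y-1\}$ by $\{x+1,y\}$. A middle vertex always
  has two hull edges, at most one further rung, and at most two diagonals of
  quadrilaterals. \qed
\end{proof}

\subsection{Merging the zigzags of a fork}\label{subsec:merge}

\begin{lemma}\label{lem:merge}
  Let $\{x,y\}=\{a,b\}$. The fork $F(a,c,b)$ can be turned into $Z(x,y)$ by a
  sequence of at most $(c-a)(b-c)$ flips that protects $x$.
\end{lemma}

\begin{figure}[htb]
  \centering
  \begin{tabular}{c@{\quad}c@{\quad}c}
    \panel{(a)--(c)--(b)}{$Z(c,a')$}{$Z(c,b')$} &
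    \panel{(b)--(p)--(q)}{$Z(c,a')$}{$Z(c,b')$} &
    \panel{(b)--(p)--(q)}{$Z(a',c)$}{$Z(b',c)$}\\
    (a) & (b) & (c)
  \end{tabular}
  \caption{The fork $F(a,c,b)$ (a), after Step~1 (b), and after Step~2 (c). In
    (c) the part above $a'b'$ is the smaller fork $F(a',c,b')$.}
  \label{fig:merge}
\end{figure}

\begin{proof}
  By symmetry let $x=a$. Put $p=c-a$ and $q=b-c$. We use induction on~$p$. If
  $p=1$, the fork already is $Z(a,b)$. If $q=1$, it is $Z(b,a)$, and
  Lemma~\ref{lem:invert} takes at most $(p+1)/2\le pq$ flips.

  Now let $p,q\ge2$, and write $a'=a+1$ and $b'=b-1$. The fork consists of the
  pentagon $aa'cb'b$ with diagonals $ac$ and $bc$, and of the zigzags $Z(c,a')$
  and $Z(c,b')$; see Fig.~\ref{fig:merge}. We proceed as follows.
  \begin{enumerate}
    \item Flip $ac$ to $a'b$, and then flip $bc$ to $a'b'$.
    \item By Lemma~\ref{lem:invert}, turn the two zigzags into $Z(a',c)$ and
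      $Z(b',c)$, protecting $a'$ and $b'$, respectively. Now $[a',b']$ carries
      the fork $F(a',c,b')$.
    \item By induction, turn this fork into $Z(a',b')$, protecting $a'$.
  \end{enumerate}
  The result contains the path $a,b,a',b',\dots$, so it is $Z(a,b)$. Since
  $p+q\ge4$, the number of flips is at most
  \[
    2+\frac{p-1}{2}+\frac{q-1}{2}+(p-1)(q-1)\;=\;pq+2-\frac{p+q}{2}\;\le\;pq .
  \]

  It remains to check that $a$ is protected. No edge is created at $a$, and only
  $a'b$ is created at $b$. The vertices $a'$ and $b'$ start with degree at most
  $4$ and receive at most two edges each: $a'$ receives two in Step~1, and $b'$
  receives one in Step~1 and at most one in Step~3. The vertex $c$ starts with
  degree at most $6$, loses two edges in Step~1, and receives at most two in
  Step~2. The other middle vertices are untouched by Step~1 and are covered by
  Lemma~\ref{lem:invert} in Step~2. In Step~3 they, and $c$, are covered by the
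  induction hypothesis. \qed
\end{proof}

\subsection{Creating a fork}\label{subsec:fork}

\begin{lemma}\label{lem:fork}
  Let $k>6$, and let $acb$ with $a<c<b$ be a triangle of
  $T\in\mathcal{T}_k(S)$. The part of $T$ in $[a,b]$ can be turned into
  $F(a,c,b)$ by at most $\binom{c-a}{2}+\binom{b-c}{2}$ flips inside $[a,b]$
  that stay in $\mathcal{T}_k(S)$ and create no edge at $a$ or $b$.
\end{lemma}
\begin{proof}
  We use induction on $b-a$. Call $[a,c]$ and $[c,b]$ the two \emph{sides}. A
  side that is a single edge already is the required zigzag and is skipped
  below; this also settles the base case $b-a=2$.

  First turn the two sides into forks, one after the other, by the induction
  hypothesis. This creates no edge at $a$, $c$, or $b$. Every edge at $c$ lies
  in one of the sides, and $c$ is an end of both. So $c$ now has degree at most
  $3+3=6$.

  Next use Lemma~\ref{lem:merge} to turn the fork on $[a,c]$ into $Z(a,c)$,
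  protecting $a$. Meanwhile $c$ has degree at most $7\le k$. Afterwards its
  degree is again at most $3+3$, since $c$ has degree at most $3$ in $Z(a,c)$.
  In the same way we can therefore turn the fork on $[c,b]$ into $Z(b,c)$,
  protecting $b$. We have reached $F(a,c,b)$ within $\mathcal{T}_k(S)$ and have
  created no edge at $a$ or $b$.

  To count the flips, consider a side $[x,y]$. Let $xzy$ be its triangle at the
  edge $xy$, and put $p=z-x$ and $q=y-z$. The induction hypothesis and
  Lemma~\ref{lem:merge} together spend at most
  \begin{equation}\label{eq:count}
    \binom p2+\binom q2+pq\;=\;\binom{p+q}{2}\;=\;\binom{y-x}{2}
  \end{equation}
  flips on this side. Adding over the two sides gives the stated bound. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
  Let $T\in\mathcal{T}_k(S)$. Lemma~\ref{lem:fork}, applied to the triangle at
  the hull edge $\{1,n\}$, turns $T$ into a fork on $[1,n]$.
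  Lemma~\ref{lem:merge} turns this fork into $Z(1,n)$, while the ends have
  degree at most $4$ and all other vertices have degree at most~$6$.
  By~\eqref{eq:count} we have used at most $\binom{n-1}{2}$ flips in total.
  Flips are reversible, so any two triangulations in $\mathcal{T}_k(S)$ are
  joined through $Z(1,n)$ by a path of length at most $(n-1)(n-2)$ in
  $\mathcal{F}_k(S)$. \qed
\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}

We obtained the connectivity of $\mathcal{F}_k(S)$ for $k>6$, with a quadratic
bound on the diameter, from an induction on forks. The hypothesis on $k$ enters
at a single point: where two forks meet, their common end has degree $3+3$ and
needs one more edge. The same configuration is the obstruction for $k=6$ in
Theorem~\ref{thm:small}, where three forks surround a triangle and block each
other.

Our argument does not improve the order of the bound, as merging a single
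balanced fork by Lemma~\ref{lem:merge} already takes quadratically many flips.
Aichholzer \etal~\cite{AHORRSS} ask whether the diameter is smaller, and suggest
$O(n\log n)$. To our knowledge this question is still open.

\end{document}
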